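\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumitem,amssymb,mathrsfs}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rad}{rad}
\newcommand{\kk}{\Bbbk}
\newcommand{\kkb}{\overline{\Bbbk}}
\newcommand{\one}{\mathbf 1}
\newcommand{\fl}{\mathscr Z}
\newcommand{\tL}{\widetilde L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
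\numberwithin{equation}{section}

\begin{document}

\title[Free loci of rectangular pencils]{Free loci of rectangular pencils: a Singularit\"atstellensatz with sharp size bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linear pencil, free locus, noncommutative Nullstellensatz, Kronecker quiver, brick, Gabor frame.}

\begin{abstract}
The free locus of a linear pencil $L$ consists of the matrix tuples $X$, of all sizes, at which $L(X)$ has a nonzero kernel. In characteristic $0$, inclusions of free loci were characterized by Klep and Vol\v{c}i\v{c} for monic pencils, and by Helton, Klep and Vol\v{c}i\v{c} for square ones. This article solves the inclusion problem for pencils of any shape over any field: the locus of $L$ lies in that of a full pencil $\tL$ precisely when $L$ has a block triangular form whose diagonal blocks are constant and injective or are subpencils of the factors of $\tL$. Every proper free locus is shown to come from a unique reduced pencil. Over an infinite field, inclusion between pencils with at most $d$ columns is decided by $d^2\times d^2$ matrices, and no smaller size works. If $L$ has $b\ge2$ columns, $\tL$ has $c$ columns and no square factor, and the characteristic is $0$, then the exact threshold is $bc$.
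\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field and let $A_0,\dots,A_g$ be $a\times b$ matrices over $\kk$. The {\bf linear pencil} $L=A_0+A_1x_1+\cdots+A_gx_g$ takes at $X\in M_n(\kk)^g$ the value $L(X)=A_0\otimes I+\sum_{i\ge1}A_i\otimes X_i$. Its {\bf free locus} is
$$\fl(L)=\bigcup_{n\ge1}\fl_n(L),\qquad \fl_n(L)=\{X\in M_n(\kk)^g\colon \ker L(X)\ne0\}.$$
For $a=b$ this is the zero set of a determinant. For $a>b$ it describes conditions of higher codimension, such as having a common null vector, or containing a prescribed irreducible tuple as a subrepresentation. By Higman's linearization \cite[Section 5.8]{Coh}, every matrix over the free algebra has the same free locus as some pencil. We study the following question: \emph{when is $\fl(L)\subseteq\fl(\tL)$, and how large must the matrices be that decide this?}

Klep and Vol\v{c}i\v{c} \cite[Theorem 3.6]{KV} answered the first part for monic pencils in characteristic $0$. Their Singularit\"atstellensatz says that inclusion amounts to a homomorphism $\widetilde\cA/\rad\widetilde\cA\to\cA/\rad\cA$ between the semisimple quotients of the coefficient algebras. They also showed that a minimal monic pencil with semisimple coefficient algebra is determined by its locus. Helton, Klep and Vol\v{c}i\v{c} \cite{HKV1} then proved that irreducible monic pencils have irreducible determinants on large matrices. In \cite[Theorems 2.11 and 2.12]{HKV2} they extended the Singularit\"atstellensatz to all full square matrices over the free algebra, over an algebraically closed field of characteristic $0$. The size bounds recorded in \cite{KV,HKV1} are exponential; polynomial bounds for the related problem of separating similarity orbits by ranks appear in \cite{DKMV}.

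The results on inclusion rest on determinants, and so stop at square pencils. For rectangular ones there is Bergman's Nullstellensatz \cite{HM}, but it compares the kernels themselves, which is a much stronger hypothesis than an inclusion of loci.

\subsection{Main results}

A {\bf subpencil} of $L$ is a pair of subspaces $S\subseteq\kk^b$, $T\subseteq\kk^a$ with $A_iS\subseteq T$ for all $i$. Its {\bf defect} is $\dim T-\dim S$. We call $L$ {\bf full} if no subpencil has negative defect; otherwise $\fl(L)$ contains every tuple. A pencil is {\bf expanding} if all its nonzero subpencils have positive defect. A nonzero square pencil is {\bf irreducible} if all its nonzero proper subpencils have positive defect.

After changes of bases in $\kk^a$ and $\kk^b$, a full pencil becomes block upper triangular, with irreducible diagonal blocks followed by a single expanding one. These blocks are its {\bf factors}. We write $\one$ for the constant $1\times1$ pencil $1$.

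\begin{thmA}[Singularit\"atstellensatz]\label{t:A}
Let $L$ and $\tL$ be pencils of any shapes over any field. Assume that $\tL$ is full, and let $b$ be the number of columns of $L$. The following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\fl(L)\subseteq\fl(\tL)$;
\item for some invertible matrices $P,Q$, the pencil $PLQ$ is block upper triangular, and each diagonal block is a subpencil of $\one$ or of a factor of $\tL$;
\item $\dim\ker L(X)\le b\cdot\dim\ker\tL(X)$ for all $X$.
\end{enumerate}
\end{thmA}

Theorem \ref{t:A} is proved as Theorem \ref{t:main}, without using the square case. It contains the earlier theorems on inclusion for pencils and extends them to every characteristic (Corollary \ref{c:square}).

Our second result concerns the size of the test matrices. Put
$$\nu(b,c)=\max_{0\le s\le c}(b+s)(c-s).$$
Then $bc\le\nu(b,c)\le(b+c)^2/4$, and $\nu(b,c)=bc$ if $c\le b+1$.

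\begin{thmA}\label{t:B}
Let $\kk$ be infinite, and let $L$ and $\tL$ have $b\ge1$ and $c\ge1$ columns, with $\tL$ full. The inclusion $\fl_n(L)\subseteq\fl_n(\tL)$ for a single $n$ implies $\fl(L)\subseteq\fl(\tL)$ in each of the following cases:
\begin{enumerate}[label={\rm(\alph*)}]
\item $n\ge\nu(b,c)$;
\item $n\ge bc$, $b\ge2$, $\operatorname{char}\kk=0$, and the irreducible factors of $\tL$ have size at most $b+1$ (for instance, $\tL$ is expanding).
\end{enumerate}
For all $b$ and $c$ there are such pencils, with $\tL$ expanding, for which the inclusion holds for every $n<bc$ and fails for $n=bc$. In particular, for pencils with at most $d$ columns the exact threshold is $d^2$.
\end{thmA}

See Theorem \ref{t:main} for (a), Theorem \ref{t:bc} for (b), and Proposition \ref{p:sharp} for the examples. The bounds involve neither the number of rows nor the number of variables. We do not know whether $bc$ suffices in all cases; Remark \ref{r:open} describes what is left.

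Finally, we determine when two loci are equal. A pencil is a {\bf brick} if its endomorphisms form a division algebra. It is {\bf reduced} if it is a direct sum of bricks, each irreducible or expanding, with no nonzero morphisms between different summands and none into $\one$.

\begin{thmA}\label{t:C}
Every full pencil has the same free locus as a reduced pencil, and the latter has the smallest possible size. Two reduced pencils have the same free locus if and only if $\tL=PLQ$ for some invertible matrices $P,Q$.
\end{thmA}

The proof is given in Subsection \ref{ss:min}. It is dual to the correspondence between finite semibricks and finitely generated torsion classes due to Ringel \cite{Rin}; see also \cite[Lemma 1.7]{Asa}. What Theorem \ref{t:A} adds is that this correspondence governs free loci.

\subsection{Reader's guide}

Section \ref{sec2} collects facts about subpencils and factors. In Section \ref{sec3} we prescribe a kernel vector of one pencil, and show that a second pencil then stays injective unless a morphism prevents it (Proposition \ref{p:count}). The argument is an incidence count of the kind used by Schofield \cite{Sch} and Crawley-Boevey \cite{CB} for general representations of quivers. A related completion theorem for square pencils, with a larger size bound, was proved by Vol\v{c}i\v{c} \cite[Theorem 3.3]{Vol}. Theorems \ref{t:A}, \ref{t:B}(a) and \ref{t:C} follow from this count.

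Section \ref{sec4} gives the lower bound and proves Theorem \ref{t:B}(b). Counting dimensions is too crude for the latter. Instead we degenerate to a configuration with Heisenberg symmetry and apply a theorem of Malikiosis on Gabor frames.

\section{Preliminaries}\label{sec2}

In this section $\kk$ is an arbitrary field, with algebraic closure $\kkb$.

\subsection{Basic notation}

We regard the coefficients of a pencil $L$ as linear maps $A_i\colon U\to W$. Either space may be zero. For $S\subseteq U$ put $LS=\sum_{i=0}^gA_iS$, so that $(S,T)$ is a subpencil exactly when $LS\subseteq T$.

Let $K$ be another pencil, with coefficients $B_i\colon U'\to W'$. A {\bf morphism} $L\to K$ is a pair of linear maps $Q\colon U\to U'$ and $P\colon W\to W'$ with $PA_i=B_iQ$ for all $i$. Thus pencils are the representations of the Kronecker quiver with $g+1$ arrows, and they have kernels, images and quotients. Isomorphic pencils are called {\bf equivalent}. A chain of subpencils is the same as a block upper triangular form whose diagonal blocks, possibly rectangular, are the successive quotients. For a subpencil $L'\subseteq L$ we have
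\begin{equation}\label{e:ker}
\dim\ker L'(X)\le\dim\ker L(X)\le\dim\ker L'(X)+\dim\ker(L/L')(X).
\end{equation}

We also use the homogeneous evaluation $L[X]=\sum_{i=0}^gA_i\otimes X_i$ at tuples $X=(X_0,\dots,X_g)$ of possibly rectangular matrices. Note that $\one[X]=X_0$. If $X_0$ is invertible, then
\begin{equation}\label{e:hom}
L[X]=(I\otimes X_0)\,L(X_0^{-1}X_1,\dots,X_0^{-1}X_g).
\end{equation}

\subsection{Factors of a pencil}

The defect $\delta(L)=\dim W-\dim U$ is additive on exact sequences. In particular,
$$\delta(L'+L'')+\delta(L'\cap L'')=\delta(L')+\delta(L'')$$
for subpencils $L',L''\subseteq L$. Hence in a full pencil the subpencils of defect $0$ are closed under sums and intersections. Additivity also shows that direct sums of full (resp.\ expanding) pencils are full (resp.\ expanding). For square pencils, being full or irreducible is semistability or stability in the sense of King \cite{Kin}.

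Let $L$ be full, and choose a maximal chain $0=L_0\subsetneq\cdots\subsetneq L_r\subseteq L$ of subpencils of defect $0$. By maximality, $K_j=L_j/L_{j-1}$ is irreducible for $1\le j\le r$, and $K_{r+1}=L/L_r$ is expanding (possibly zero). These are the factors of $L$. Any choice of the chain will do in what follows. A pencil that is irreducible or expanding is called {\bf elementary}.

\begin{lem}\label{l:fac}
Every factor satisfies $\dim\ker K_j(X)\le\dim\ker L(X)$. Consequently $\fl_n(L)=\bigcup_j\fl_n(K_j)$ for all $n$.
\end{lem}

\begin{proof}
Since $L_{j-1}(X)$ is a square matrix, its kernel and cokernel have the same dimension. The snake lemma therefore gives $\dim\ker(L/L_{j-1})(X)\le\dim\ker L(X)$. As $K_j$ is a subpencil of $L/L_{j-1}$, both claims follow from \eqref{e:ker}.
\end{proof}

\begin{lem}\label{l:sq}
Let $K$ be expanding and $0\ne\omega\in W'$. Then there is a surjective linear map $P$ on $W'$ such that $P\omega=0$ and $PK$ is square and full.
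\end{lem}

\begin{proof}
A full pencil of positive defect has a largest subpencil $(S_0,T_0)$ of defect $0$, and $T_0$ is a proper subspace. If $\omega'\notin T_0$, then every subpencil containing $(0,\kk\omega')$ has positive defect, so the quotient by $(0,\kk\omega')$ is full. For $K$ we have $T_0=0$. So we may start with $\omega'=\omega$ and continue until the defect is $0$.
\end{proof}

\subsection{Extension of scalars}

\begin{lem}\label{l:base}
Let $K$ be elementary and $\Hom(L,K)=0$. Then $K_{\kkb}$ is full, it is expanding if $K$ is, and $\Hom(L_{\kkb},K')=0$ for every factor $K'$ of $K_{\kkb}$.
\end{lem}

\begin{proof}
Any finite set of subpencils of $K_{\kkb}$ is defined over an extension $\kk'/\kk$ of finite degree $e$. As a pencil over $\kk$, $K_{\kk'}$ is $K^{\oplus e}$, and this change of viewpoint multiplies defects by $e$. This proves the first two claims. Since $\Hom$ commutes with field extensions, it also settles the expanding case.

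Let $K$ be irreducible, and choose $\kk'$ so that the chain giving $K'$ is defined over $\kk'$. Over $\kk$, the corresponding quotient is $M/N$, where $N\subseteq M\subseteq K^{\oplus e}$ have defect $0$. Intersect $M$ with $F_j=K^{\oplus j}$. This filters $M/N$ with the successive quotients
$$\big((M\cap F_j)+F_{j-1}\big)\big/\big((N\cap F_j)+F_{j-1}\big).$$
The numerator and the denominator have defect $0$ and lie between $F_{j-1}$ and $F_j$, so each quotient is $0$ or $K$. Therefore $\Hom_{\kk}(L,M/N)=0$. By adjunction $\Hom_{\kk'}(L_{\kk'},M/N)=0$, and the claim follows.
\end{proof}

\section{Inclusion problem for rectangular free loci}\label{sec3}

The main result of this section is Theorem \ref{t:main}. Its proof requires a tuple at which one pencil has a kernel and another does not. We look for this tuple in a linear space, which is introduced first.

\subsection{Prescribing a kernel vector}\label{ss:pres}

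In this subsection $\kk$ is algebraically closed, and $L$ is a pencil with $b\ge1$ columns and $LU=W$. Let $e_1,\dots,e_b$ be a basis of $U$, let $n\ge b$, and let $f_1,\dots,f_n$ be the standard basis of $\kk^n$. Define
\begin{equation}\label{e:X}
v=\sum_{l=1}^be_l\otimes f_l,\qquad \cX=\{X\in M_n(\kk)^{g+1}\colon L[X]v=0\}.
\end{equation}

\begin{lem}\label{l:codim}
Let $K$ be full and $\Hom(L,K)=0$. For every nonzero $w=\sum_{l=1}^nu_l\otimes f_l\in U'\otimes\kk^n$ there is a subpencil $(S_w,T_w)$ of $K$ with
$$S_w=\spa\{u_{b+1},\dots,u_n\},\qquad T_w\ne0,$$
such that $\{X\in\cX\colon K[X]w=0\}$ has codimension $n\dim T_w$ in $\cX$.
\end{lem}

\begin{proof}
Let $S\subseteq U\oplus U'$ be spanned by $(e_l,u_l)$ for $l\le b$ and $(0,u_l)$ for $l>b$. Put $T=(L\oplus K)S$ and $T_w=T\cap W'$. Since $S\cap U'=S_w$, the pair $(S_w,T_w)$ is a subpencil of $K$.

The vectors $X_if_l$ can be chosen freely. Hence $X\mapsto(L[X]v,K[X]w)$ maps $M_n(\kk)^{g+1}$ onto $T\otimes\kk^n$, and $X\mapsto L[X]v$ maps it onto $W\otimes\kk^n$. Moreover $T$ projects onto $LU=W$ with kernel $T_w$. This gives the codimension.

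Suppose $T_w=0$. Then $S_w=0$ because $K$ is full. So $S$ and $T$ are graphs of linear maps $U\to U'$ and $W\to W'$, which form a morphism $L\to K$ sending $e_l$ to $u_l$. This morphism is zero, so $w=0$, a contradiction.
\end{proof}

\begin{prop}\label{p:count}
Let $K$ be elementary with $c$ columns, and let $\Hom(L,K)=0$. If $n\ge\nu(b,c)$, then $K[X]$ is injective for all $X$ in a nonempty Zariski open subset of $\cX$.
\end{prop}

\begin{proof}
Injectivity is an open condition, so it suffices to find one such $X$. For integers $s,t$ let $C_{s,t}$ be the set of $w\ne0$ with $\dim S_w=s$ and $\dim T_w=t$. This set is constructible and closed under nonzero scalar multiples. Suppose it is nonempty.

The vectors $u_1,\dots,u_b$ contribute at most $bc$ parameters, and $(u_{b+1},\dots,u_n)$ is a $c\times(n-b)$ matrix of rank $s$. Thus
$$\dim C_{s,t}\le bc+s(c+n-b-s)=ns+(b+s)(c-s).$$
By Lemma \ref{l:codim}, the set $I_{s,t}=\{(X,w)\in\cX\times C_{s,t}\colon K[X]w=0\}$ satisfies
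$$\dim I_{s,t}\le\dim\cX+(b+s)(c-s)-n(t-s).$$
Since $K$ is elementary and $t>0$, either $t>s$ or $s=t=c$. In both cases $(b+s)(c-s)\le n(t-s)$, so $\dim I_{s,t}\le\dim\cX$.

Scaling $w$ shows that all nonempty fibers of $I_{s,t}\to\cX$ have positive dimension. Hence the image of $I_{s,t}$ has dimension less than $\dim\cX$. Finitely many such images do not cover $\cX$.
\end{proof}

\subsection{Singularit\"atstellensatz}

From here until the end of the section, $\kk$ is again arbitrary.

\begin{thm}\label{t:main}
Let $L$ have $b$ columns, let $\tL$ be full with $c$ columns, and let $\cK$ consist of $\one$ and the factors of $\tL$. The following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\fl(L)\subseteq\fl(\tL)$;
\item every nonzero subpencil of $L$ has a nonzero morphism to a member of $\cK$;
\item $L$ has a chain of subpencils from $0$ to $L$ whose successive quotients embed into members of $\cK$;
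\item $\dim\ker L(X)\le b\cdot\dim\ker\tL(X)$ for all $X$.
\end{enumerate}
If $\kk$ is infinite and $b,c\ge1$, they are also equivalent to
\begin{enumerate}[label={\rm(\roman*)},start=5]
\item $\fl_n(L)\subseteq\fl_n(\tL)$ for some $n\ge\nu(b,c)$.
\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(iii) If $L\ne0$, choose a nonzero morphism $\phi\colon L\to K$ with $K\in\cK$. Then $L/\ker\phi$ embeds into $K$. Repeat with the smaller pencil $\ker\phi$.

(iii)$\Rightarrow$(iv) At most $b$ of the quotients have any columns. By \eqref{e:ker} and Lemma \ref{l:fac}, the kernel of each of them at $X$ has dimension at most $\dim\ker\tL(X)$. Now add up, using \eqref{e:ker}.

The implications (iv)$\Rightarrow$(i)$\Rightarrow$(v) are clear. It remains to show that (i) and (v) fail if (ii) does.

Let $L'=(S,T)$ be a nonzero subpencil of $L$ with $\Hom(L',K)=0$ for all $K\in\cK$. A nonzero functional on $T/LS$, paired with the zero map on $S$, would be a nonzero morphism $L'\to\one$. Hence $T=LS$ and $1\le\dim S\le b$.

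Fix $n\ge\nu(b,\max\{c,1\})$, and form the space $\cX$ of \eqref{e:X} for $L'_{\kkb}$, using a basis of $S$ over $\kk$. Then $\cX$ is a linear space defined over $\kk$. The function $\nu$ is nondecreasing in both arguments. By Lemma \ref{l:base}, Proposition \ref{p:count} therefore applies to every factor of $K_{\kkb}$, for every $K\in\cK$. So on a nonempty open subset of $\cX$ all these factors are injective, and in particular $X_0=\one[X]$ is invertible. For $X$ in this subset let
$$Y=(X_0^{-1}X_1,\dots,X_0^{-1}X_g).$$
By \eqref{e:hom} and \eqref{e:ker}, $\tL(Y)$ is injective, while $L'(Y)v=0$. Thus $L(Y)$ is not injective.

If $\kk$ is infinite, the $\kk$-points of $\cX$ are dense. We can then take $Y\in M_n(\kk)^g$, so (i) and (v) fail. If $\kk$ is finite, $Y$ is defined over an extension $\kk'$ of finite degree $e$. Regard the $Y_i$ as $\kk$-linear operators on $(\kk')^n\cong\kk^{ne}$. This does not change the kernels of $L(Y)$ and $\tL(Y)$, so (i) fails.
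\end{proof}

The constant in (iv) cannot be lowered, as $L=x_1I_b$ and $\tL=x_1$ show. Once the factors of $\tL$ are known, the proof of (ii)$\Rightarrow$(iii) decides the inclusion by linear algebra.

\begin{cor}\label{c:square}
Let $L$ and $\tL$ be full, with $L$ square. Then $\fl(L)\subseteq\fl(\tL)$ if and only if every irreducible factor of $L$ is equivalent to $\one$ or to a factor of $\tL$.
\end{cor}

\begin{proof}
By Lemma \ref{l:fac} we may assume that $L$ is irreducible, and only the forward implication needs proof. Theorem \ref{t:main} gives a nonzero morphism $\phi\colon L\to K$ with $K\in\cK$. We have $\delta(\im\phi)=-\delta(\ker\phi)\le0$. As $K$ is elementary, it follows that $\im\phi=K$ and $\delta(\ker\phi)=0$. Since $\ker\phi\ne L$, we get $\ker\phi=0$.
\end{proof}

For a monic pencil, the subpencils of defect $0$ are the joint invariant subspaces of its coefficients. So its irreducible factors are its composition factors, and $\one$ is the one on which all variables act as zero. Corollary \ref{c:square} then says that each simple module of $\cA/\rad\cA$ is also one of $\widetilde\cA/\rad\widetilde\cA$. This is \cite[Theorem 3.6]{KV}, now in any characteristic.

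\subsection{Minimal pencils and irreducible loci}\label{ss:min}

The {\bf size} of a pencil is its total number of rows and columns. A pencil is {\bf minimal} if no smaller pencil has the same free locus. It is {\bf split} if it is a direct sum of elementary pencils. For monic pencils, being split means having a semisimple coefficient algebra, so the next theorem extends \cite[Theorem 3.11]{KV}.

\begin{lem}\label{l:inj}
Let $L=K_1\oplus\cdots\oplus K_m$ be reduced, with bricks $K_i$, and let $\fl(M)\subseteq\fl(L)$. Then every nonzero morphism $\phi\colon K_i\to M$ is injective.
\end{lem}

\begin{proof}
The factors of $L$ are its irreducible summands and the sum of its expanding summands. By Theorem \ref{t:main}(ii) there is thus a nonzero morphism $\psi$ from $\im\phi$ to $\one$ or to some $K_j$. Then $\psi\phi\ne0$. Since $L$ is reduced, $\psi\phi$ is an automorphism of $K_i$.
\end{proof}

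\begin{thm}\label{t:unique}
Every full pencil has the same free locus as a reduced pencil, which is unique up to equivalence. A pencil is reduced if and only if it is split and minimal.
\end{thm}

\begin{proof}
The pencil with one column and no rows has every tuple in its locus, and has no nonzero morphism to a full pencil. By Theorem \ref{t:main}, a pencil is therefore full exactly when its locus omits some tuple. Given a full pencil, take a minimal pencil with the same locus and replace it by the direct sum of its factors. By Lemma \ref{l:fac}, the result $L$ is split and minimal.

We show that every split minimal $L$ is reduced. If $\phi\colon L\to\one$ is nonzero, then $\ker\phi$ is smaller than $L$ and has the same locus by \eqref{e:ker}. Hence $\Hom(L,\one)=0$.

Next suppose that $\phi=(Q,P)$ is a nonzero nilpotent endomorphism of $L$. If $0\ne w\in\ker L(X)$, then the last nonzero vector among the $(Q^j\otimes I)w$ lies in the kernel of $(\ker\phi)(X)$. So again $\ker\phi$ is smaller and has the same locus, which is impossible. Thus $\End L$ has no nonzero nilpotents and is a product of division algebras. This means that $L$ is a direct sum of bricks with no nonzero morphisms between different summands. By the Krull--Schmidt theorem each of them is a summand of an elementary pencil. Irreducible pencils are indecomposable, and summands of expanding pencils are expanding, so each of them is elementary.

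Now let $\bigoplus_iK_i$ and $\bigoplus_j\widetilde K_j$ be reduced pencils with the same locus. By Theorem \ref{t:main}(ii) and Lemma \ref{l:inj}, each $K_i$ embeds into some $\widetilde K_j$, which in turn embeds into some $K_{i'}$. The composite is nonzero, so $i'=i$ and $K_i\cong\widetilde K_j$. By symmetry the two pencils have the same summands, and neither has a repeated summand. This proves uniqueness. In particular, every reduced pencil is equivalent to a split minimal one.
\end{proof}

Following \cite{KV}, call a nonempty free locus {\bf irreducible} if it is not the union of two smaller free loci.

\begin{cor}\label{c:irr}
The map $K\mapsto\fl(K)$ is a bijection from the equivalence classes of elementary bricks with $\Hom(K,\one)=0$ onto the irreducible free loci that omit some tuple.
\end{cor}

\begin{proof}
If a reduced pencil has several summands, then its locus is the union of the loci of one summand and of the rest. Both are smaller by Theorem \ref{t:unique}. Conversely, let $K$ be a brick as in the statement, and let $\fl(K)=\fl(L')\cup\fl(L'')$ with $L',L''$ reduced. The factors of $L'\oplus L''$ are subpencils of $L'\oplus L''$, so Theorem \ref{t:main}(ii) gives a nonzero morphism from $K$ to, say, $L'$. It is injective by Lemma \ref{l:inj}, so $\fl(K)=\fl(L')$. Injectivity of the map is part of Theorem \ref{t:unique}.
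\end{proof}

\begin{exa}
By Corollary \ref{c:square}, if the locus of an irreducible square pencil is covered by two free loci, then it lies in one of them. This fails for rectangular pencils. The pencil
$$K=\begin{pmatrix}x_1&0\\x_2&x_3\\0&x_4\end{pmatrix}$$
is an expanding brick with $\Hom(K,\one)=0$, so $\fl(K)$ is irreducible. Its triangular form gives $\fl(K)\subseteq\fl\binom{x_1}{x_2}\cup\fl(x_4)$. The scalar points $(0,1,1,0)$ and $(0,0,1,1)$ of $\fl(K)$ show that neither set on the right can be omitted.
\end{exa}

\section{The size of test matrices}\label{sec4}

We first show that matrices of size $bc$ can be needed. The rest of the section removes the gap between $bc$ and $\nu(b,c)$ for expanding pencils in characteristic $0$.

\subsection{A lower bound}

\begin{prop}\label{p:sharp}
Let $\kk$ be any field and $b,c\ge1$. Let $J$ be the $b\times b$ nilpotent Jordan block, and put
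$$L=\begin{pmatrix}x_1I_b\\x_2I_b-J\\x_3I_b-J^t\end{pmatrix},\qquad
\tL=\begin{pmatrix}x_1I_c\\ y_1\ \cdots\ y_c\end{pmatrix}.$$
Then $\tL$ is expanding, and $\fl_n(L)\subseteq\fl_n(\tL)$ holds for all $n<bc$ but not for $n=bc$.
\end{prop}

\begin{proof}
We have $\dim\tL S=\dim S+1$ for every $S\ne0$, so $\tL$ is expanding.

A nonzero kernel vector of $L$ at $(X,Y)$ is a nonzero map $\Theta\colon\kk^b\to\kk^n$ with
$$X_1\Theta=0,\qquad X_2\Theta=\Theta J^t,\qquad X_3\Theta=\Theta J.$$
As $J$ and $J^t$ generate $M_b(\kk)$, the map $\Theta$ is injective. Hence $\dim\ker X_1\ge b$. The kernel of $\tL(X,Y)$ is that of the map
\begin{equation}\label{e:sharp}
(\ker X_1)^c\to\kk^n,\qquad(w_1,\dots,w_c)\mapsto\textstyle\sum_iY_iw_i,
\end{equation}
so it is nonzero if $n<bc$.

For $n=bc$ take $X_1=0_b\oplus I$, $X_2=J^t\oplus0$ and $X_3=J\oplus0$, and let $Y_i$ map the first group of $b$ coordinates onto the $i$-th group. Then $L(X,Y)$ has a nonzero kernel and \eqref{e:sharp} is bijective.
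\end{proof}

The same proof works with $y_i$ replaced by $y^{i-1}$ and $Y$ a block shift. After linearization this gives a pencil in four variables with at most $2c$ columns. So the order $d^2$ is already needed for $g=4$.

\subsection{Separating vectors}

In this subsection and the next, $\kk$ is algebraically closed of characteristic $0$ unless stated otherwise, and $\cY=M_n(\kk)^{g+1}$. We use three known results.

\begin{enumerate}[label={\rm(F\arabic*)}]
\item (Derksen and Makam \cite[Theorem 1.8]{DM}, with the criterion of \cite{Kin}.) If $K$ is a full $c\times c$ pencil and $n\ge c$, then $K[X]$ is invertible for some $X\in\cY$.
\item (Koll\'ar and Szab\'o \cite[Proposition A.2]{RY}.) Let a finite abelian group act on two varieties, and let there be an equivariant rational map from the first to the second. If the first has a smooth fixed point and the second is complete, then the second has a fixed point.
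\item (Malikiosis \cite{Mal}; see \cite{LPW} for prime $n$.) Let $\zeta$ be a primitive $n$-th root of unity, let $\sigma\in M_n(\kk)$ be the cyclic shift, and let $D=\operatorname{diag}(1,\zeta,\dots,\zeta^{n-1})$. For $\gamma=(i,j)\in(\mathbb Z/n)^2$ put $\pi_\gamma=\sigma^iD^j$. There is $\varphi\in\kk^n$ such that any $n$ of the $n^2$ vectors $\pi_\gamma\varphi$ are linearly independent.
\end{enumerate}
Statement (F3) is proved over $\mathbb C$. It asserts that certain polynomials over $\mathbb Q(\zeta)$ are nonzero, so it holds over $\kk$ as well.

Let $\mathcal M_{p,q}=\kk^{p\times q}\otimes M_n(\kk)$ be the space of $p\times q$ block matrices. The group $\operatorname{PGL}_n(\kk)$ acts on $\cY$ and on $\mathcal M_{p,q}$ by conjugating all entries. We say that $y\in(\kk^n)^q$ {\bf separates} a subspace $\cE\subseteq\mathcal M_{p,q}$ if $E\mapsto Ey$ is injective on $\cE$.

\begin{lem}\label{l:sep}
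Let $t\le n$, and let $\cE\colon\cY\dashrightarrow\Gr(t,\mathcal M_{p,q})$ be an equivariant rational map. Then $\cE(X)$ has a separating vector for general $X\in\cY$.
\end{lem}

\begin{proof}
The subspaces without a separating vector form a closed subset $Z$ of the Grassmannian. It is invariant under left and right multiplication by invertible matrices. If the lemma fails, then $\cE$ maps into $Z$.

The classes of the $\pi_\gamma$ form an abelian subgroup $H\subseteq\operatorname{PGL}_n(\kk)$, which fixes $0\in\cY$. By (F2), applied to the closure of the image of $\cE$, the set $Z^H$ is nonempty. The diagonal torus of $\operatorname{GL}_p\times\operatorname{GL}_q$ commutes with $H$, so it has a fixed point $\cE_0\in Z^H$ by Borel's theorem. The joint weight spaces of $H$ and this torus in $\mathcal M_{p,q}$ are the lines spanned by $E_{ij}\otimes\pi_\gamma$, where the $E_{ij}$ are the matrix units. Hence
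$$\cE_0=\spa\{E_{ij}\otimes\pi_\gamma\colon\gamma\in\Gamma_{ij}\}$$
for some sets $\Gamma_{ij}\subseteq(\mathbb Z/n)^2$ of total cardinality $t$.

A vector $y=(y_1,\dots,y_q)$ separates $\cE_0$ if, for each $i$, the vectors $\pi_\gamma y_j$ with $1\le j\le q$ and $\gamma\in\Gamma_{ij}$ are linearly independent. For each $i$ this is an open condition on $y$, so it suffices to satisfy it for one $i$ at a time.

Choose $\gamma_1,\dots,\gamma_q$ successively so that the translates $\Gamma_{ij}+\gamma_j$ are pairwise disjoint. This is possible because at step $j$ at most
$$|\Gamma_{ij}|\sum_{j'<j}|\Gamma_{ij'}|\le n^2/4$$
of the $n^2$ choices are excluded. Put $y_j=\pi_{\gamma_j}\varphi$. Then the $\pi_\gamma y_j$ are nonzero multiples of at most $n$ vectors $\pi_{\gamma'}\varphi$ with distinct indices $\gamma'$. They are independent by (F3). Thus $\cE_0\notin Z$, a contradiction.
\end{proof}

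\subsection{Expanding pencils}

Let $K$ be expanding with $c\ge1$ columns, and let $n>c$. By Lemma \ref{l:sq} we can change the basis of $W'$ so that $K=\binom{K'}{K''}$ with $K'$ square and full. By (F1), the matrix $K'[X]$ is invertible for general $X\in\cY$. For such $X$ the matrix $K[X]$ is injective, and
$$\Pi(X)=\begin{pmatrix}-K''[X]K'[X]^{-1}&I\end{pmatrix}$$
satisfies $\ker\Pi(X)=\im K[X]$. The rational map $\Pi$ is equivariant.

The next lemma shows that the block columns of $\Pi(X)$ satisfy no linear relation whose coefficients are invariants depending on few parameters. Its last step, discarding a row at a bounded cost in rank, is in the spirit of \cite{IQS,DM}.

\begin{lem}\label{l:rel}
Let $\omega\colon\cY\dashrightarrow W'$ be a nonzero conjugation-invariant rational map whose image has dimension $\tau\le n$. Then $\Pi(X)(\omega(X)\otimes I)\ne0$ for general $X$.
\end{lem}

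\begin{proof}
Suppose not. We work on an invariant dense open subset of $\cY$ on which $\omega$ is defined and nonzero, $K'[X]$ is invertible, and
\begin{equation}\label{e:rel}
\omega(X)\otimes\kk^n\subseteq\im K[X].
\end{equation}
Let $\Omega$ be the closure of the image of $\omega$. Write $\overline X$ for the tuple $X$ with its last row deleted, and $\overline\cY$ for the space of all such tuples. We claim that
\begin{equation}\label{e:dom}
X\mapsto(\omega(X),\overline X)\in\Omega\times\overline\cY
\end{equation}
is dominant. This is clear if $\tau=0$.

Otherwise choose algebraically independent coordinates $\omega^1,\dots,\omega^\tau$ of $\omega$. Define their gradients $G^l(X)=(G^l_i(X))_i\in\mathcal M_{g+1,1}$ by
$$d\omega^l_X(Y)=\sum_{i=0}^g\tr\big(G_i^l(X)Y_i\big).$$
They are equivariant. As $\operatorname{char}\kk=0$, they are linearly independent for general $X$. By Lemma \ref{l:sep} there are a general $X$ and a vector $y\in\kk^n$ such that $G^1(X)y,\dots,G^\tau(X)y$ are linearly independent. After a conjugation we may assume $y=f_n$.

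Let $\phi_0,\dots,\phi_g$ be row vectors. The tangent vector $Y=(f_n\phi_i)_i$ satisfies $\overline Y=0$ and
$$d\omega^l_X(Y)=\sum_i\phi_iG^l_i(X)f_n.$$
These $\tau$ numbers can be prescribed arbitrarily. So the differential of \eqref{e:dom} has rank at least $\tau+\dim\overline\cY$, which proves the claim.

Consequently there is $\omega_0\ne0$ such that the tuples $\overline X$ with $\omega(X)=\omega_0$ fill a dense subset of $\overline\cY$. By Lemma \ref{l:sq} choose $P$ such that $P\omega_0=0$ and $N=PK$ is square and full. By (F1), the $(n-1)c\times nc$ matrix $N[\overline X]$ is surjective for general $\overline X\in\overline\cY$. We can therefore find $X$ with $\omega(X)=\omega_0$ and $\dim\ker N[X]\le c$. On the other hand, by \eqref{e:rel} the preimage of $\omega_0\otimes\kk^n$ under $K[X]$ has dimension $n$, and it lies in $\ker N[X]$. This contradicts $n>c$.
\end{proof}

\begin{prop}\label{p:bc}
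Let $L$ and $\cX$ be as in Subsection \ref{ss:pres}. Let $K$ be expanding with $c\ge1$ columns, and let $\Hom(L,K)=0$. If $n\ge\max\{bc,c+1\}$, then $K[X]$ is injective for all $X$ in a nonempty Zariski open subset of $\cX$.
\end{prop}

\begin{proof}
Let $V=\spa\{f_1,\dots,f_b\}$ and $V'=\spa\{f_{b+1},\dots,f_n\}$. Let $r^1,\dots,r^q$ be a basis of $\{r\in(V^*)^{g+1}\colon L[r]v=0\}$. A tuple $X$ lies in $\cX$ exactly when
\begin{equation}\label{e:par}
X|_V=\sum_{j=1}^qy_jr^j\qquad\text{for some }y_1,\dots,y_q\in\kk^n,
\end{equation}
with no condition on $X|_{V'}$. For $w\in U'\otimes V$ put $\omega_j(w)=K[r^j]w\in W'$. If $X$ is given by \eqref{e:par}, then
$$K[X]w=\sum_j\omega_j(w)\otimes y_j.$$
By Lemma \ref{l:codim}, the vectors $\omega_j(w)$ do not all vanish when $w\ne0$.

For general $X^0\in\cY$ consider the linear map
$$\Psi_{X^0}\colon U'\otimes V\to\mathcal M_{\delta(K),q},\qquad
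w\mapsto\big(\Pi(X^0)(\omega_j(w)\otimes I)\big)_{j=1}^q.$$
Conjugating $X^0$ conjugates the values of $\Psi_{X^0}$ and leaves its kernel unchanged. Suppose that this kernel is nonzero for general $X^0$. The first vector $\Phi(X^0)$ of its reduced echelon basis is then an invariant rational function of $X^0$. For some $j$, the map $\omega=\omega_j\circ\Phi$ is nonzero. Its image has dimension at most $\dim(U'\otimes V)=bc\le n$, and $\Pi(X^0)(\omega(X^0)\otimes I)=0$. This contradicts Lemma \ref{l:rel}.

Hence $\Psi_{X^0}$ is injective for general $X^0$, and $X^0\mapsto\im\Psi_{X^0}$ is an equivariant rational map to $\Gr(bc,\mathcal M_{\delta(K),q})$. By Lemma \ref{l:sep} we can fix a general $X^0$ and a vector $y=(y_1,\dots,y_q)$ that separates $\im\Psi_{X^0}$. Define $X\in\cX$ by \eqref{e:par} and $X|_{V'}=X^0|_{V'}$.

Suppose that $K[X](w+w')=0$ with $w\in U'\otimes V$ and $w'\in U'\otimes V'$. Then $K[X]w'=K[X^0]w'\in\ker\Pi(X^0)$, so
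$$\Psi_{X^0}(w)\,y=\Pi(X^0)K[X]w=0.$$
Thus $w=0$. Since $K[X^0]$ is injective, $w'=0$ as well.
\end{proof}

\begin{thm}\label{t:bc}
Let $\kk$ be any field of characteristic $0$. Let $L$ have $b\ge2$ columns, and let $\tL$ be a full pencil with $c\ge1$ columns whose irreducible factors have size at most $b+1$. If $\fl_n(L)\subseteq\fl_n(\tL)$ for some $n\ge bc$, then $\fl(L)\subseteq\fl(\tL)$.
\end{thm}

\begin{proof}
Suppose that $\fl(L)\not\subseteq\fl(\tL)$, and choose $L'$ and $\cX$ as in the proof of Theorem \ref{t:main}. That proof produces a point of $\fl_n(L)\setminus\fl_n(\tL)$ as soon as every factor over $\kkb$ of every member of $\cK$ is injective on a nonempty open subset of $\cX$.

An irreducible factor has size $e\le\min\{b+1,c\}$, so $\nu(b,e)=be\le n$ and Proposition \ref{p:count} applies. An expanding factor has $c'\le c$ columns. If $c'=0$ there is nothing to prove. Otherwise $\max\{bc',c'+1\}\le n$ because $b\ge2$, and Proposition \ref{p:bc} applies.
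\end{proof}

\begin{rem}\label{r:open}
Over an infinite field the threshold $bc$ is thus exact whenever $c\le b+1$. In characteristic $0$ it is also exact for all $b\ge2$ and all $c$, provided the square factors of $\tL$ have size at most $b+1$. In the remaining cases we prove only that the threshold lies between $bc$ and $\nu(b,c)$. The proof of Proposition \ref{p:bc} uses the cokernel of $K[X^0]$, which vanishes for square $K$, and it uses characteristic $0$. Also, the pencils in Proposition \ref{p:sharp} are not square, and we make no claim that $d^2$ is optimal within the class of square pencils.
\end{rem}

\end{document}
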